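\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf An elementary proof of Gaussian bounds and collision
properties for lattices with power law conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of X.~Chen's two-sided Gaussian
bounds for the variable speed random walk on $\Z^d$ with conductances
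$|e|^{-\al}$, $\al>-1$. The upper bound comes from a recursion for one
weighted $L^2$ norm, and the lower bound from the spectral gap of a
finite matrix. The lower bound is obtained at all times. We also
recover Chen's theorem that two independent walks collide infinitely
often exactly when $d\le2$.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 60J27, 60G50, 35K08

\section{Introduction}

Delmotte \cite{De} showed that, for constant speed random walks on
graphs, two-sided Gaussian bounds are governed by volume doubling and
the Poincar\'e inequality. Barlow and Chen \cite{BC} extended this to
locally irregular graphs. When the jump rates are unbounded, Gaussian
upper bounds in intrinsic metrics are known under various hypotheses;
see \cite{ADS,C2,Fo,KR} and the survey \cite{Ro}. In \cite{C}, Chen
obtained both upper and lower bounds for a family of walks whose jump
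rates grow or decay like a power of the distance to the origin. The
purpose of this paper is to prove his results by a simpler method.

Fix $d\ge1$ and $\al>-1$. Let $|\cdot|$ be the $L^\infty$ norm on
$\Z^d$, and write $x\sim y$ for nearest neighbors. Put
$$
\nu_x=(|x|\vee1)^\al,\qquad
\mu_{xy}=(|x|\vee|y|)^{-\al}\ \text{ for }x\sim y,\qquad
\mu_x=\sum_{y\sim x}\mu_{xy}.
$$
The walk $X$ has generator and heat kernel
$$
\sL f(x)=\frac1{\nu_x}\sum_{y\sim x}\mu_{xy}(f(y)-f(x)),\qquad
p_t(x,y)=\frac{\bP_x(X_t=y)}{\nu_y}.
$$
(We take the minimal chain. It does not explode, by Corollary
\ref{c:cons}.) For $x\ne y$, let $\rho(x,y)$ be the least value of
$\sum_{i=0}^k\nu_{z_i}$ over paths $x=z_0\sim\dots\sim z_k=y$, and let
$\rho(x,x)=0$. This is a metric. Regarding $\nu$ as a measure, put
$$
B_\rho(x,r)=\{y:\rho(x,y)\le r\},\qquad V_\rho(x,r)=\nu(B_\rho(x,r)).
$$

\begin{thm}\label{t:heat}
Let $x,y\in\Z^d$, $t>0$ and $\eta=\nu_x\vee\nu_y$. For
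$t<\eta\rho(x,y)$,
\begin{equation}\label{e:long}
p_t(x,y)\le\frac{c_1}{\sqrt{\nu_x\nu_y}}
\exp\left(-c_2\frac{\rho(x,y)}{\eta}
\Big(1\vee\log\frac{\eta\rho(x,y)}t\Big)\right).
\end{equation}
For $t\ge\eta\rho(x,y)$,
\begin{equation}\label{e:upper}
p_t(x,y)\le\frac{c_3}{\sqrt{V_\rho(x,\sqrt t)V_\rho(y,\sqrt t)}}
\exp\left(-c_4\frac{\rho(x,y)^2}t\right).
\end{equation}
For every $t>0$,
\begin{equation}\label{e:lower}
p_t(x,y)\ge\frac{c_5}{\sqrt{V_\rho(x,\sqrt t)V_\rho(y,\sqrt t)}}
\exp\left(-c_6\frac{\rho(x,y)^2}t\right).
\end{equation}
The constants $c_1,\dots,c_6>0$ depend only on $\al$ and $d$.
\end{thm}

\begin{remark}
This is \cite[Theorem 1.1]{C}, except that \eqref{e:lower} is stated
there only for $t\ge\eta\rho(x,y)$. The chaining argument in the arXiv
version of \cite{C} uses that $\nu_z\le\eta$ along a path from $x$ to
$y$. No such path exists when $d=1$, $\al<0$ and $x=-y\ge2$. Lemma
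\ref{l:step} below covers this case and also removes the restriction
on $t$.
\end{remark}

The proof in \cite{C} is the only earlier one that we know. For the
upper bound it studies a walk reflected in a box, applies the two-point
theorem of \cite{C2} to that walk, derives exit time estimates, returns
to $X$ by the method of \cite{BC}, and applies a second two-point
theorem. For the lower bound it uses Delmotte's parabolic Harnack
inequality away from the origin, with further arguments near the origin
and in dimension one. We replace these steps by two observations.

For the upper bound, we measure $p_{r^2}(x,\cdot)$ in $L^2$ with an
exponential weight of slope about $1/r$. When $r$ is doubled the weight
flattens, so the contribution of distant points contracts. The
Poincar\'e inequality controls the remaining points. The resulting
recursion gives the on-diagonal and off-diagonal estimates together.

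For the lower bound, we take an explicit cutoff function $\phi$ at
scale $r$ with $\sL\phi\ge-Cr^{-2}\phi$. The operator
$\sL-\sL\phi/\phi$ has ground state $\phi$ and spectral gap at least
$cr^{-2}$. Its kernel is therefore close to equilibrium after a time of
order $r^2$, and at such times it is at most a constant multiple of
$p_t$.

Several ingredients are classical. The exponential weights are due to
Davies \cite{Da}, and the passage from weighted $L^2$ norms to
pointwise bounds follows Grigor'yan \cite{Gr}. The gain from a weight
that spreads with time is familiar from self-similar variables
\cite{EK}. Summing Poincar\'e inequalities over small boxes is a
standard route to Nash inequalities, also taken in \cite[Lemma 2.7]{C}.
For ground state transforms, and for combining a spectral gap with an
on-diagonal bound, see Davies and Simon \cite{DS} and Diaconis and
Saloff-Coste \cite{DSC}. Weighted Poincar\'e inequalities and chaining
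already appear in Nash's approach to lower bounds \cite{FS}. We prove
what we need of all these. Apart from basic facts on Markov chains, the
proof of Theorem \ref{t:heat} uses only the spectral theorem and the
Feynman--Kac formula, both on finite sets.

We turn to collisions. Two walks $X,X'$ \emph{collide infinitely
often} if $\{t:X_t=X'_t\}$ is almost surely unbounded, and
\emph{finitely often} if it is almost surely bounded. Krishnapur and
Peres \cite{KP} found recurrent graphs on which two independent walks
collide finitely often, and Barlow, Peres and Sousi \cite{BPS} gave a
Green function criterion for infinitely many collisions. The following
result is \cite[Theorem 1.3]{C}.

\begin{thm}\label{t:coll}
Let $X,X'$ be independent copies of the walk, with any starting points.
\begin{enumerate}
\item[\rm(1)] $X$ is recurrent precisely when $\al\ge d-2$.
\item[\rm(2)] For $d\le2$, the two walks collide infinitely often.
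\item[\rm(3)] For $d\ge3$, they collide finitely often.
\end{enumerate}
\end{thm}

\begin{remark}
As in \cite{BPS,C}, we use the second moment method. Counting the
meetings, rather than measuring their duration, makes $\al$ disappear
from the computation. Both (2) and (3) then follow from one estimate,
Lemma \ref{l:green}.
\end{remark}

Section 2 contains the estimates of distance and volume and a
Poincar\'e inequality. Sections 3 and 4 carry out the two observations
above. Theorem \ref{t:heat} is deduced in Section 5, and Theorem
\ref{t:coll} in Section 6.

The letters $c,C$ stand for positive constants that depend only on
$\al,d$ and may change from line to line. Dependence on other
parameters is shown by subscripts. We write $f\asymp g$ for
$cf\le g\le Cf$, and $B(x,R)=\{y\in\Z^d:|y-x|\le R\}$. The norm and
inner product of $L^2(\nu)$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. Sums $\sum_{uv}$ run over unoriented
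edges. We put
$$
\cE(f,g)=\sum_{uv}\mu_{uv}(f(u)-f(v))(g(u)-g(v)),
$$
which equals $-\langle\sL f,g\rangle$ for finitely supported functions.
For a finite set $\Lambda$, the generator of $X$ killed on leaving
$\Lambda$ is denoted by $\sL_\Lambda$, and functions on $\Lambda$ are
extended by zero.

\section{Geometry of the weighted lattice}

Let $\ell_{uv}=1/\mu_{uv}$. From the definitions,
\begin{equation}\label{e:local}
\ell_{uv}\asymp\nu_u\asymp\nu_v\quad\text{for }u\sim v,
\qquad \mu_u\nu_u\asymp1 .
\end{equation}
Following \cite{C}, put $\rho_x(R)=R(|x|\vee R)^\al$ for $R>0$. Then
$\rho_x(1)=\nu_x$. With $a=1\wedge(1+\al)>0$ and $b=1\vee(1+\al)$, we
have
\begin{align}
\lambda^a\rho_x(R)\le\rho_x(\lambda R)&\le\lambda^b\rho_x(R)
&&\text{for }\lambda\ge1,\label{e:scale}\\
\rho_y(R)&\le(1+K)^{|\al|}\rho_x(R)
&&\text{for }|x-y|\le KR.\label{e:center}
\end{align}
A \emph{row} of a box is a nonempty intersection of the box with a line
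parallel to a coordinate axis. The whole section rests on an estimate
for rows. The first three lemmas correspond to
\cite[Lemmas 2.1, 2.2 and 2.4]{C}.

\begin{lemma}\label{l:row}
If $R\ge1$, every row $I$ of $B(x,R)$ satisfies $\nu(I)\asymp\rho_x(R)$.
\end{lemma}

\begin{proof}
By \eqref{e:scale} we may take $R$ to be an integer. If $|x|\ge2R$,
then $\nu_z\asymp|x|^\al$ on $I$ and the claim follows. Otherwise
$\rho_x(R)\asymp R^{1+\al}$, and $|j|\le|z|\le3R$ for $z\in I$, where
$j$ is the coordinate of $z$ that varies along $I$. Since $\al>-1$,
$$
\nu(I)\le\sum_{|j|\le3R}\big((|j|\vee1)^\al+(3R)^\al\big)\le CR^{1+\al}.
$$
At least $R$ points of $I$ have $|j|\ge R/2$, and at these points
$\nu_z\asymp R^\al$.
\end{proof}

\begin{lemma}\label{l:dist}
Let $n=|x-y|\ge1$ and $m=(|x|\vee|y|)^\al$. Every path from $x$ to $y$
has at least $n/4$ steps along edges with $\ell_{uv}\ge cm$. Moreover,
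$\rho(x,y)\asymp nm\asymp\rho_x(n)$.
\end{lemma}

\begin{proof}
We have $nm\asymp\rho_x(n)$ because $|x|\vee n\asymp|x|\vee|y|$. The
other claims are symmetric in $x$ and $y$, so let $|x|\ge|y|$. The
first $\lceil n/4\rceil$ steps of a path start within distance
$n/4\le|x|/2$ of $x$, where $\nu_z\asymp m$. This proves the first
claim and $\rho(x,y)\ge cnm$. Changing one coordinate at a time joins
$x$ to $y$ within $d$ rows of $B(x,n)$, so $\rho(x,y)\le C\rho_x(n)$.
\end{proof}

In particular $\rho$-balls are finite, and minimizing paths exist.

\begin{lemma}\label{l:vol}
If $R>0$ and $r=\rho_x(R)$, then
\begin{equation}\label{e:vol}
V_\rho(x,r)\asymp\nu(B(x,R))\asymp(R\vee1)^{d-1}(r\vee\nu_x).
\end{equation}
With $\beta=1+(d-1)/a$, we have for all $x,y$ and $r,s>0$,
\begin{equation}\label{e:doub}
V_\rho(y,s)\le C\Big(1+\frac{s+\rho(x,y)}r\Big)^\beta V_\rho(x,r).
\end{equation}
\end{lemma}

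\begin{proof}
The second comparison in \eqref{e:vol} is trivial for $R<1$, and
follows by summing over parallel rows for $R\ge1$. It implies the
first, since $B(x,cR)\subset B_\rho(x,r)\subset B(x,CR)$ by Lemma
\ref{l:dist} and \eqref{e:scale}. Multiplying $r$ by $\lambda\ge1$
multiplies $R$ by at most $\lambda^{1/a}$, so
$V_\rho(x,\lambda r)\le C\lambda^\beta V_\rho(x,r)$. Finally,
$B_\rho(y,s)\subset B_\rho(x,s+\rho(x,y))$.
\end{proof}

For a weight $\phi\ge0$, write
$\cE_\phi(f)=\sum_{uv}\mu_{uv}\phi(u)\phi(v)(f(u)-f(v))^2$.

\begin{lemma}\label{l:poinc}
Let $R\ge1$ be an integer. Let $h:\Z\to[0,1]$ be even, nonincreasing on
the nonnegative integers, equal to $1$ on $[-R,R]$ and zero outside
$[-2R,2R]$. Let $w\in\Z^d$ and $\phi(z)=\prod_{i=1}^dh(z_i-w_i)$. Then
for every $f$,
$$
\min_{\kappa\in\mathbb R}\|(f-\kappa)\phi\|^2
\le C\rho_w(R)^2\,\cE_\phi(f).
$$
\end{lemma}

\begin{proof}
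Put $r=\rho_w(R)$, $\omega_z=\nu_z+r/R$ and
$\|f\|_*^2=\sum_zf(z)^2\phi(z)^2\omega_z$. Let $I$ be a row of
$B(w,2R)$ in direction $i$. By Lemma \ref{l:row},
$$
\sum_{z\in I}\omega_z\le Cr,\qquad\sum_{uv\subset I}\ell_{uv}\le Cr.
$$
Let $I'$ consist of the middle $2R+1$ points of $I$. Define $A_if$ on
$I$ to be the arithmetic mean of $f$ over $I'$.

If $z\in I$ and $z'\in I'$, then $\phi\ge\phi(z)$ on the whole segment
from $z$ to $z'$. So the Cauchy--Schwarz inequality gives
\begin{align*}
\phi(z)^2(A_if(z))^2&\le\frac1{2R+1}\sum_{u\in I'}\phi(u)^2f(u)^2
\le\frac1r\sum_{u\in I}\phi(u)^2f(u)^2\omega_u,\\
\phi(z)^2(f(z)-A_if(z))^2&\le\max_{z'\in I'}\phi(z)^2(f(z)-f(z'))^2\\
&\le Cr\sum_{uv\subset I}\mu_{uv}\phi(u)\phi(v)(f(u)-f(v))^2 .
\end{align*}
Multiply by $\omega_z$, and sum over $z\in I$ and over the rows in
direction $i$. We get
$$
\|A_if\|_*\le C\|f\|_*,\qquad\|f-A_if\|_*^2\le Cr^2\cE_\phi(f).
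$$
The function $A_1\cdots A_df$ is a constant $\kappa$ on $B(w,2R)$, and
$f-\kappa=\sum_{i=1}^dA_1\cdots A_{i-1}(f-A_if)$ there. Hence
$\|(f-\kappa)\phi\|^2\le\|f-\kappa\|_*^2\le Cr^2\cE_\phi(f)$.
\end{proof}

Taking $h$ to be an indicator function, we obtain for every box
$Q=B(w,R)$,
\begin{equation}\label{e:poinc}
\sum_{z\in Q}f(z)^2\nu_z\le C\rho_w(R)^2\,\cE_{1_Q}(f)
+\frac1{\nu(Q)}\Big(\sum_{z\in Q}f(z)\nu_z\Big)^2 .
\end{equation}
This holds for all real $R>0$. Indeed, $Q=B(w,\lfloor R\rfloor)$, and
\eqref{e:poinc} is an identity when $Q$ is a single point.

\section{Weighted upper bound estimates}

For $r>0$, give each edge $uv$ the length $\log(1+\ell_{uv}/r)$, and
let $\sigma_r(x,y)$ be the infimum of the lengths of paths from $x$ to
$y$. By \eqref{e:local}, $\sigma_r\le C\rho/r$. In this section we
estimate
$$
M_x(r,t)=\sum_ye^{2\sigma_r(x,y)}p_t(x,y)^2\nu_y .
$$
Note that $M_x(r,0)=1/\nu_x$. Since
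$p_t(x,y)=\langle p_{t/2}(x,\cdot),p_{t/2}(y,\cdot)\rangle$, the
triangle inequality for $\sigma_r$ and the Cauchy--Schwarz inequality
give
\begin{equation}\label{e:split}
p_t(x,y)\le e^{-\sigma_r(x,y)}\sqrt{M_x(r,t/2)M_y(r,t/2)}.
\end{equation}

In the next two proofs we replace $p_t(x,\cdot)$, in the definition of
$M_x$, by the kernel $U_t=e^{t\sL_\Lambda}(1_{\{x\}}/\nu_x)$ of the walk
killed outside a finite set $\Lambda\ni x$. All sums are then finite.
The constants will not depend on $\Lambda$, so the statements follow by
monotone convergence as $\Lambda\uparrow\Z^d$.

\begin{lemma}\label{l:davies}
There is a constant $C_0$ such that
$M_x(r,s+t)\le e^{C_0t/r^2}M_x(r,s)$ for all $x$, all $r>0$ and all
$s,t\ge0$.
\end{lemma}

\begin{proof}
Put $\psi=\sigma_r(x,\cdot)$ and $f=e^\psi U_t$. For $\xi\ge0$ we have
$2\cosh\log(1+\xi)-2=\xi^2/(1+\xi)\le\xi^2$. Therefore
\begin{align*}
\frac12\frac d{dt}\|f\|^2=-\cE(e^\psi f,e^{-\psi}f)
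&=-\cE(f,f)+\sum_{uv}\mu_{uv}\big(2\cosh(\psi(u)-\psi(v))-2\big)f(u)f(v)\\
&\le r^{-2}\sum_{uv}\ell_{uv}f(u)f(v)\le Cr^{-2}\|f\|^2,
\end{align*}
where the last step uses \eqref{e:local}.
\end{proof}

\begin{prop}\label{p:main}
For all $x$ and $r>0$, we have $M_x(r,r^2)\le C/V_\rho(x,r)$.
\end{prop}

\begin{proof}
Write $F(r)=M_x(r,r^2)$ and $V(r)=V_\rho(x,r)$. Lemma \ref{l:davies}
gives $F(r)\le C/\nu_x$, which suffices for $r\le2\nu_x$ by Lemma
\ref{l:vol}. We claim that for each $\theta>0$,
\begin{equation}\label{e:rec}
F(2r)\le\theta F(r)+\frac{C_\theta}{V(r)}\qquad\text{for all }r\ge\nu_x .
\end{equation}
Since $V(2r)\le CV(r)$, a small fixed $\theta$ then gives
$V(2r)F(2r)\le\frac12V(r)F(r)+C$, and the proposition follows by
induction.

To prove \eqref{e:rec}, write $r=\rho_x(R)$ with $R\ge1$, and put
$U=U_{4r^2}$. Let $K\ge1$ and $\delta\in(0,1)$.

Suppose first that $n=|x-y|>KR$. We have
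$\log(1+\xi)-\log(1+\xi/2)\ge(1\wedge\xi)/6$ for $\xi\ge0$. So by Lemma
\ref{l:dist} and \eqref{e:scale}, replacing $r$ by $2r$ shortens every
path from $x$ to $y$ by at least
$$
c\Big(n\wedge\frac{\rho_x(n)}r\Big)\ge cK^a .
$$
Thus $\sigma_{2r}(x,y)\le\sigma_r(x,y)-cK^a$. If instead $|x-y|\le KR$,
then $\sigma_{2r}(x,y)\le C\rho(x,y)/r\le CK^b$. As
$M_x(r,4r^2)\le CF(r)$ by Lemma \ref{l:davies}, we conclude that
\begin{equation}\label{e:far}
F(2r)\le Ce^{-cK^a}F(r)+C_K\sum_{y\in B(x,KR)}U(y)^2\nu_y .
\end{equation}

Next, partition $\Z^d$ into translates of $B(0,\delta R)$. If such a
box $Q=B(z,\delta R)$ meets $B(x,KR)$, then \eqref{e:scale},
\eqref{e:center} and \eqref{e:vol} give
$$
\rho_z(\delta R)\le C_K\delta^ar,\qquad
\nu(Q)\ge c(\delta R)^{d-1}\rho_z(\delta R)\ge c_{K,\delta}V(r).
$$
Sum \eqref{e:poinc} over these boxes. Since $U\ge0$ and
$\sum_yU(y)\nu_y\le1$,
$$
\sum_{y\in B(x,KR)}U(y)^2\nu_y
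\le C_K\delta^{2a}r^2\cE(U,U)+\frac{C_{K,\delta}}{V(r)} .
$$
Finally $U=e^{3r^2\sL_\Lambda}U_{r^2}$, and $\xi e^{-6\xi}\le1$ for
$\xi\ge0$. The spectral theorem therefore gives
$r^2\cE(U,U)\le\|U_{r^2}\|^2\le F(r)$. So \eqref{e:far} becomes
$$
F(2r)\le\big(Ce^{-cK^a}+C_K\delta^{2a}\big)F(r)+\frac{C_{K,\delta}}{V(r)} .
$$
Choosing $K$ large and then $\delta$ small proves \eqref{e:rec}.
\end{proof}

Taking $r^2=t/2$ in \eqref{e:split} and using \eqref{e:doub}, we obtain
for all $x,y$ and $t>0$,
\begin{equation}\label{e:diag}
p_t(x,y)\le\frac C{\sqrt{V_\rho(x,\sqrt t)V_\rho(y,\sqrt t)}} .
\end{equation}

\section{Lower bound estimates near the diagonal}

The aim of this section is the following estimate.

\begin{thm}\label{t:near}
There is $\delta_0=\delta_0(\al,d)\in(0,1)$ such that
$$
p_t(x,y)\ge\frac c{V_\rho(x,\sqrt t)}
\qquad\text{whenever }t>0\text{ and }\rho(x,y)\le\delta_0\sqrt t .
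$$
\end{thm}

In the next two lemmas, $R\ge1$ is an integer, $w$ satisfies either
$w=0$ or $|w|\ge4R$, and $r=\rho_w(R)$. Put
$$
g(k)=\begin{cases}
\cos\big(\frac\pi{2R}(|k|-R)_+\big),&|k|\le2R,\\
0,&|k|>2R,
\end{cases}
\qquad\phi(z)=\prod_{i=1}^dg(z_i-w_i)^2 .
$$

\begin{lemma}\label{l:cut}
We have $\sL\phi\ge-Cr^{-2}\phi$ on $\Z^d$.
\end{lemma}

\begin{proof}
If $|z-w|<R$, then $\sL\phi(z)=0$. If $|z-w|\ge2R$, then
$\phi(z)=0\le\sL\phi(z)$. For the remaining $z$, the assumption on $w$
gives $|z|\ge R$ and $|z|\asymp|w|\vee R$.

Fix a direction $i$, and let $q_\pm$ be the rates of the two jumps from
$z$ in that direction. Each of them equals $|z|^{-2\al}$ or
$|z|^{-\al}(|z|+1)^{-\al}$. Hence
$$
q_\pm\asymp R^2/r^2,\qquad|q_+-q_-|\le Cq_+/R .
$$
Put $k=z_i-w_i$ and $D_\pm=g(k\pm1)-g(k)$. Then
$D_++D_-=-j(1-\cos\frac\pi{2R})g(k)$, where $j=0,1,2$ according as
$|k|<R$, $|k|=R$ or $R<|k|<2R$. In each case
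$D_++D_-\ge-CR^{-2}g(k)$. Completing the square in $D_+$, we get
\begin{align*}
\sum_\pm q_\pm\big(g(k\pm1)^2-g(k)^2\big)
&\ge2q_-g(k)(D_++D_-)+2(q_+-q_-)g(k)D_++q_+D_+^2\\
&\ge-\Big(\frac{Cq_-}{R^2}+\frac{(q_+-q_-)^2}{q_+}\Big)g(k)^2
\ge-\frac C{r^2}\,g(k)^2 .
\end{align*}
Multiply by the other $d-1$ factors of $\phi(z)$ and sum over $i$.
\end{proof}

\begin{lemma}\label{l:gap}
There is a constant $K_0$ such that for $x,y\in B(w,R)$ and
$t\ge K_0r^2$,
$$
p_t(x,y)\ge\frac{c\,e^{-Ct/r^2}}{V_\rho(w,r)} .
$$
\end{lemma}

\begin{proof}
On the finite set $\Lambda=\{\phi>0\}$, put $W=\sL\phi/\phi$ and
$H=\sL_\Lambda-W$. The operator $H$ is self-adjoint on
$L^2(\Lambda,\nu)$, and $H\phi=0$. Let $k_t$ be the kernel of $e^{tH}$
with respect to $\nu$. The Feynman--Kac formula reads
$$
k_t(u,v)\nu_v=\bE_u\Big[e^{-\int_0^tW(X_s)\,ds};\
X_t=v,\ X_s\in\Lambda\text{ for all }s\le t\Big].
$$
So Lemma \ref{l:cut} gives
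\begin{equation}\label{e:FK}
0\le k_t(u,v)\le e^{Ct/r^2}p_t(u,v).
\end{equation}

Expanding edge by edge, we have for every $f$,
$$
-\langle H(\phi f),\phi f\rangle
=\cE(\phi f,\phi f)-\cE(\phi,\phi f^2)=\cE_\phi(f).
$$
If $\phi f\perp\phi$, the right side is at least $cr^{-2}\|\phi f\|^2$
by Lemma \ref{l:poinc}. Thus the orthogonal complement of $\phi$ has an
orthonormal basis of eigenfunctions $\psi_j$ of $-H$, with eigenvalues
$\lambda_j\ge cr^{-2}$. Since $\phi(x)=\phi(y)=1$, for $t\ge r^2$ we get
$$
\Big|k_t(x,y)-\frac1{\|\phi\|^2}\Big|
=\Big|\sum_je^{-\lambda_jt}\psi_j(x)\psi_j(y)\Big|
\le e^{-c(t-r^2)/r^2}\sqrt{k_{r^2}(x,x)k_{r^2}(y,y)} .
$$
By \eqref{e:FK}, \eqref{e:diag} and \eqref{e:doub}, the last expression
is at most $Ce^{-ct/r^2}/V_\rho(w,r)$. On the other hand,
$\|\phi\|^2\le\nu(B(w,2R))\le CV_\rho(w,r)$. Hence
$k_t(x,y)\ge c/V_\rho(w,r)$ once $t/r^2$ exceeds a large constant. Now
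apply \eqref{e:FK} again.
\end{proof}

\begin{cor}\label{c:cons}
The walk $X$ does not explode.
\end{cor}

\begin{proof}
Take $w=0$ and $R>|x|$. By \eqref{e:FK},
$1=e^{tH}\phi(x)\le e^{Ct/r^2}\sum_yp_t(x,y)\nu_y$. Let $R\to\infty$,
so that $r=R^{1+\al}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:near}]
For an integer $n\ge1$, take $(w,R)=(x,n)$ if $|x|\ge4n$, and
$(w,R)=(0,5n)$ otherwise. In both cases $B(x,n)\subset B(w,R)$ and
$\rho_w(R)\asymp\rho_x(n)$. By Lemma \ref{l:gap} and \eqref{e:vol},
there is a constant $K_1$ such that
\begin{equation}\label{e:box}
p_t(x,y)\ge\frac{c\,e^{-Ct/\rho_x(n)^2}}{V_\rho(x,\rho_x(n))}
\qquad\text{if }|x-y|\le n\text{ and }K_1\rho_x(n)\le\sqrt t .
\end{equation}
Given $t$, let $n\ge0$ be the least integer with
$K_1\rho_x(n+1)>\sqrt t$. If $\delta_0$ is small, then
$\rho(x,y)\le\delta_0\sqrt t$ forces $|x-y|\le n$, by Lemma
\ref{l:dist}. If $n\ge1$, then \eqref{e:box} applies and
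$\rho_x(n)\asymp\sqrt t$, which gives the result. If $n=0$, then $y=x$
and $t<K_1^2\nu_x^2$. In this case
$p_t(x,x)\ge\nu_x^{-1}e^{-t\mu_x/\nu_x}\ge c/\nu_x
\ge c/V_\rho(x,\sqrt t)$.
\end{proof}

\section{Proof of Theorem \ref{t:heat}}

We first estimate one step of a chain of balls. The step is allowed to
cross an edge much longer than the radius of the balls.

\begin{lemma}\label{l:step}
There is a constant $A\ge1$ with the following property. Let $s>0$, and
let $z'$ be equal or adjacent to a point $w\in B_\rho(z,s)$. Then
$$
p_{As^2}(u,v)\ge\frac{c\,e^{-2\rho(z,z')/s}}{V_\rho(z',s)}
\qquad\text{for }u\in B_\rho(z,s),\ v\in B_\rho(z',s).
$$
\end{lemma}

\begin{proof}
If $w=z'$ or $\nu_w\wedge\nu_{z'}\le s$, then \eqref{e:local} gives
$\rho(u,v)\le C_1s$ for a constant $C_1\ge1$. With
$A=(C_1/\delta_0)^2$, the claim follows from Theorem \ref{t:near} and
\eqref{e:doub}.

Otherwise each of $w$ and $z'$ is at $\rho$-distance more than $s$ from
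every other vertex. So $u=z=w$, $v=z'$ and $V_\rho(z',s)=\nu_v$. All
jump rates from $u$ and from $v$ are comparable to
$\nu_u^{-2}\le s^{-2}$. The probability that the walk from $u$ makes
exactly one jump by time $As^2$, and that this jump is to $v$, is
therefore at least
$c(s/\nu_u)^2\ge ce^{-2\nu_u/s}\ge ce^{-2\rho(z,z')/s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heat}]
Write $\rho=\rho(x,y)$.

\emph{Upper bounds.} By \eqref{e:diag} we may assume $x\ne y$. We shall
use the concavity inequality $\log(1+\theta\xi)\ge\theta\log(1+\xi)$,
valid for $\theta\in[0,1]$ and $\xi\ge0$. In Lemma \ref{l:dist} we have
$m\le\eta$, so
$$
\sigma_r(x,y)\ge\frac n4\log\Big(1+\frac{cm}r\Big)
\ge c_0\frac\rho\eta\log\Big(1+\frac\eta r\Big)
$$
for a constant $c_0>0$. Put
$$
\Phi(r)=c_0\frac\rho\eta\log\Big(1+\frac\eta r\Big)-\frac{C_0t}{r^2},
\qquad\eps=1\wedge\frac{c_0}{4C_0}.
$$
By \eqref{e:split}, Lemma \ref{l:davies} and Proposition \ref{p:main},
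\begin{align}
p_t(x,y)&\le(\nu_x\nu_y)^{-1/2}e^{-\Phi(r)}
&&\text{for all }r>0,\label{e:A}\\
p_t(x,y)&\le C\big(V_\rho(x,r)V_\rho(y,r)\big)^{-1/2}e^{-\Phi(r)}
&&\text{for }r^2\le t/2.\label{e:B}
\end{align}

Suppose that $\kappa=\eta\rho/t>1$, and take
$r=\eta/(\eps\sqrt\kappa)$. Then $t/r^2=\eps^2\rho/\eta$, and
$$
\log(1+\eta/r)\ge\eps\log(1+\sqrt\kappa)\ge\tfrac\eps2(1\vee\log\kappa).
$$
So $\Phi(r)\ge\frac14c_0\eps(\rho/\eta)(1\vee\log\kappa)$, and
\eqref{e:A} gives \eqref{e:long}.

Suppose that $t\ge\eta\rho$. If $\eps^2\rho^2\le2t$, then
\eqref{e:upper} follows from \eqref{e:diag}. Otherwise take
$r=t/(\eps\rho)$, so that $r\ge\eta$ and $r^2\le t/2$. Then
$\log(1+\eta/r)\ge\eta/(2r)$, whence
$\Phi(r)\ge\frac14c_0\eps\rho^2/t$. By \eqref{e:doub}, replacing $r$ by
$\sqrt t$ in the volumes in \eqref{e:B} costs a factor of at most
$C(\rho^2/t)^{\beta/2}$. Half of the exponent absorbs this factor, and
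\eqref{e:upper} follows.

\emph{Lower bound.} Let $N=1+\lfloor4A\rho^2/t\rfloor$, and define $s$
by $NAs^2=t$. Then $2\rho\le Ns$ and $s\le\sqrt t$. Fix a minimizing
path from $x$ to $y$. Put $z_0=x$. Let $z_i$ be the first vertex of the
path after $z_{i-1}$ that lies outside $B_\rho(z_{i-1},s)$, and let
$z_i=y$ if there is none. These points cut the path into pieces, and
each vertex belongs to at most two pieces with distinct endpoints. Hence
$$
\sum_{i=1}^N\rho(z_{i-1},z_i)\le2\rho\le Ns .
$$
If $z_N\ne y$, every term of the sum would exceed $s$. So $z_N=y$.

Apply the Chapman--Kolmogorov equation with $N$ steps of duration
$As^2$, and restrict the $i$th intermediate point to $B_\rho(z_i,s)$.
Lemma \ref{l:step} applies to every step, and the volumes of the
intermediate balls cancel. Thus
$$
p_t(x,y)\ge\frac{c^Ne^{-2N}}{V_\rho(y,s)}
\ge\frac{c\,e^{-C\rho^2/t}}{V_\rho(y,\sqrt t)} .
$$
Exchanging $x$ and $y$ and taking the geometric mean gives
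\eqref{e:lower}.
\end{proof}

\section{Proof of Theorem \ref{t:coll}}

For $x,x',z\in\Z^d$ and $n\ge1$, put
$$
G(x,x';z)=\int_0^\infty p_t(x,z)p_t(x',z)\,dt,\qquad
S(n)=\sum_{j\ge0}(2^jn)^{2-2d}.
$$
Thus $S(n)=\infty$ if $d=1$, and $S(n)\asymp n^{2-2d}$ if $d\ge2$.

\begin{lemma}\label{l:green}
If $n\ge1$ and $x,x'\in B(z,n)$, then $G(x,x';z)\ge cS(n)$. If
$n=1\vee|x-z|$, then $G(x,x;z)\le CS(n)$.
\end{lemma}

\begin{proof}
Let $r=\rho_z(n)$. For $t\ge r^2$ and $x\in B(z,n)$, the bounds
\eqref{e:diag}, \eqref{e:lower} and \eqref{e:doub} give
$p_t(x,z)\asymp1/V_\rho(z,\sqrt t)$. For $R=2^jn$, the time interval
$[\rho_z(R)^2,\rho_z(2R)^2]$ has length comparable to $\rho_z(R)^2$,
and on it $V_\rho(z,\sqrt t)\asymp R^{d-1}\rho_z(R)$. Therefore
$$
\int_{r^2}^\infty p_t(x,z)p_t(x',z)\,dt\asymp S(n).
$$

It remains to show that if $n=1\vee|x-z|$ and $t\le r^2$, then
$p_t(x,z)\le Cn^{1-d}/r$. These times then contribute at most
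$Cn^{2-2d}$ to $G(x,x;z)$. For $x=z$ we have
$p_t(z,z)\le1/\nu_z=1/r$. For $x\ne z$ we have
$r\asymp\rho(x,z)\asymp\rho_x(n)$, so by \eqref{e:scale},
$$
cn^a(\nu_x\vee\nu_z)\le r\le Cn^b(\nu_x\wedge\nu_z).
$$
According as \eqref{e:long} or \eqref{e:upper} applies, $p_t(x,z)$ is
at most
$$
\frac{Cn^b}r\,e^{-cn^a}\qquad\text{or}\qquad
\frac C{V_\rho(z,r)}\Big(\frac r{\sqrt t}\Big)^\beta e^{-cr^2/t}.
$$
Both are at most $Cn^{1-d}/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coll}]
(1) By Theorem \ref{t:heat} and \eqref{e:vol},
$p_t(0,0)\asymp t^{-(d+\al)/(2+2\al)}$ for $t\ge1$. Its integral
diverges exactly when $\al\ge d-2$.

(2) For $D\subset\Z^d$, let $N(D)$ be the number of visits of the jump
chain of $(X,X')$ to $\{(z,z):z\in D\}$, counting time zero. By
Corollary \ref{c:cons}, the set of collision times is unbounded if and
only if $N(\Z^d)=\infty$, up to a null event. The expected time spent
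at $(z,z)$ is $\nu_z^2G(x,x';z)$, and each visit has mean duration
$\nu_z/(2\mu_z)$. So by \eqref{e:local},
\begin{equation}\label{e:count}
\bE_{x,x'}N(D)=\sum_{z\in D}2\mu_z\nu_zG(x,x';z)
\asymp\sum_{z\in D}G(x,x';z).
\end{equation}

If $d=1$, then $G(0,0;0)=\infty$. The irreducible chain $(X,X')$ is
thus recurrent, and it visits $(0,0)$ infinitely often.

If $d=2$, put $N_R=N(B(0,R))$. We apply Lemma \ref{l:green}, with
$n=2|z|$ for $|z|>|x|\vee|x'|$ in the lower bound. For all $R$ larger
than some $R_0(x,x')$, \eqref{e:count} then gives
$$
\bE_{x,x'}N_R\ge c\log R,\qquad
\max_{u\in B(0,R)}\bE_{u,u}N_R\le C\log R .
$$
By the Markov property,
$$
\bE_{x,x'}N_R^2\le2\,\bE_{x,x'}N_R\max_{u\in B(0,R)}\bE_{u,u}N_R
\le C(\bE_{x,x'}N_R)^2 .
$$
The Paley--Zygmund inequality yields
$\bP_{x,x'}(N_R\ge\frac12\bE_{x,x'}N_R)\ge c$. Letting $R\to\infty$, we
get $\bP_{x,x'}(N(\Z^d)=\infty)\ge c$, where $c$ does not depend on
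$x,x'$. Hence the conditional probability of $\{N(\Z^d)=\infty\}$,
given the first $k$ steps of the jump chain, is at least $c$ for every
$k$. By L\'evy's zero--one law this event has probability one.

(3) Let $d\ge3$. We have $G(x,x';z)\le G(x,x;z)+G(x',x';z)$, and
$2d-2>d$. So Lemma \ref{l:green} and \eqref{e:count} give
$\bE_{x,x'}N(\Z^d)<\infty$, and the walks collide finitely often.
\end{proof}

\end{document}
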